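\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Polygon matroids and elliptic modular surfaces]{Nine points, polygon matroids, and elliptic modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq7$, K\"uhne and Roulleau showed that the realization space of a matroid
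derived from the regular $n$-gon is birational to the elliptic modular surface
$\Xi_1(n)$, and that a line operator acts on it as the multiplication by $-2$.
We give a short proof of their theorem, using only B\'ezout's Theorem and the group
law of a cubic through nine well-chosen points. The proof exhibits the inverse
birational map, and it is valid in every characteristic not dividing $n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a link between line arrangements and elliptic curves,
which K\"uhne and Roulleau \cite{KR} found by means of the line operators of
\cite{OSO}. Our purpose is to derive that link from a configuration of nine points
and seven lines. Throughout, $n\geq7$ is an integer, and the base field is
algebraically closed, of characteristic $0$ or prime to $n$.

Given a line arrangement $\cC$ in $\PP^2$ and a set $\mathfrak n$ of integers $\geq2$,
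let $\Lambda_{\{2\},\mathfrak n}(\cC)$ consist of the lines of the plane on which the
number of double points of $\cC$ belongs to $\mathfrak n$. The operator we need is
\[
\Lambda=\begin{cases}
\Lambda_{\{2\},\{k\}} & \text{if } n=2k+1,\\
\Lambda_{\{2\},\{k-1,k\}} & \text{if } n=2k.
\end{cases}
\]
When $\cC=(\ell_i)_{i\in\ZZ/n\ZZ}$ is labeled, a line of $\Lambda(\cC)$ receives the
label $r$ if it contains the points $\ell_i\cap\ell_j$ with $i\neq j$ and $i+j+r=0$.

The sides of a regular $n$-gon and its axes of symmetry meet according to this
pattern. Forgetting that the axes are concurrent, one gets a matroid $M_n$ of rank
$3$. Its atoms form two copies of $\ZZ/n\ZZ$, and its non-bases are the triples
$\{i,j;r\}$ with $i\neq j$ in the first copy, $r$ in the second, and $i+j+r=0$.
We write a realization of $M_n$ as a union $\cC_0\cup\cC_1$ of two labeled
arrangements of $n$ lines, and we denote by $\cR_n$ the scheme of realizations modulo
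$\PGL_3$.

\begin{thm}\label{thm:1}
The realization space $\cR_n$ is a smooth irreducible surface. For a generic
realization $\cC_0\cup\cC_1$ of $M_n$, the arrangement $\Lambda(\cC_1)$ has $n$ lines,
and with the above labeling $\cC_1\cup\Lambda(\cC_1)$ again realizes $M_n$.
\end{thm}

The resulting rational self-map $\cC_0\cup\cC_1\mapsto\cC_1\cup\Lambda(\cC_1)$ of
$\cR_n$ is also denoted by $\Lambda$.

We turn to the elliptic modular surface $\Xi_1(n)$. As only rational maps are
involved, we discard its fibers over the cusps of $X_1(n)$. It is then the fine moduli
space of triples $\varphi=(E,p,t)$, where $E$ is an elliptic curve, $p\in E$, and
$t\in E$ has order $n$; this is a smooth irreducible surface \cite{DR,KM}. The map
$[m]:(E,p,t)\mapsto(E,mp,t)$ has degree $m^2$, and we write $K(3)$ for the kernel of
$[3]$. Embed $E$ as a plane cubic whose neutral element is a flex, and let
$\cC(\varphi)$ be the line arrangement dual to
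\[
T_p=(p+it)_{i\in\ZZ/n\ZZ}.
\]
Its class modulo $\PGL_3$ depends only on $\varphi$.

\begin{thm}\label{thm:2}
The formula $\psi(\varphi)=\cC(\varphi)\cup\Lambda(\cC(\varphi))$ defines a dominant
rational map $\psi:\Xi_1(n)\dashrightarrow\cR_n$ of degree $9$, such that
\[
\Lambda\circ\psi=\psi\circ[-2].
\]
It factors through a birational map
$\Xi_1(n)/K(3)\simeq\Xi_1(n)\dashrightarrow\cR_n$, and $\Lambda$ has degree $4$.
\end{thm}

In characteristic $0$, and apart from smoothness, these are Theorems 1 and 2 of
\cite{KR}, where the extension to characteristic prime to $n$ is stated as an
expectation. The proof given there places a realization on a cubic by repeated use of
Chasles's Theorem, through a lemma of Green and Tao \cite[Lemma 4.4]{GT} and further
cases depending on the parity of $n$. It then finds the fibers of $\psi$ from the
classification of the projective automorphisms of smooth cubics \cite{BM}.

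Two choices make these tools unnecessary. First, we select nine points of the dual
realization such that any cubic through them is irreducible, by a counting argument.
The group law is thus available from the start, and a single induction, the same for
all $n$, puts the remaining points on the cubic and identifies them in the group.
Second, we take as neutral element a point of the realization rather than a flex. This
gives a birational map $\beta$ together with its inverse, and $\psi$ is simply
$\beta\circ[-3]$.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and recalls
the group law of a cubic. In Subsection \ref{subsec:nine} we recover a realization
from nine of its points. In Subsection \ref{subsec:chords} we construct realizations
from torsion points and check that $\Lambda$ generically returns no unwanted line. In
Subsection \ref{subsec:modular} we show that singular cubics contribute no further
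component to $\cR_n$, and we deduce both theorems.

Let us close with the related work. Extending a progression on a cubic from nine points
by ruler constructions, and following it with the group law, is the ``cantilever''
method of Elekes and Szab\'o \cite[Section 3]{ES}; Steps 2 and 3 in the proof of
Theorem \ref{thm:nine} adapt it to $M_n$. In the real plane, Keller and Pinchasi
\cite[Section 2.1]{KP} showed by Chasles's Theorem that points with the collinearities
of $M_n$ lie on a cubic, and Makhul and Pinchasi \cite{MP} showed that such points on
a cubic form cosets. The modular curve $X_1(n)$ is related to a different matroid, on
$n$ atoms, by a theorem of Borisov and Roulleau \cite{BR}. For $n\geq10$, Baker
\cite{Baker} reproved that theorem by Chasles propagation and extended it to
$\ZZ[1/n]$. As in his paper, we control the scheme structure by running the
reconstruction over a base which is not assumed to be reduced.

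\section{Preliminaries on realizations and cubic curves}\label{sec:prelim}

\subsection{Point realizations and the operator $\Psi$}

We work with points instead of lines, by means of the duality $\cD$. A realization of
$M_n$ is then a labeled point arrangement
\[
\cP=(p_i)_{i\in\ZZ/n\ZZ}\cup(q_r)_{r\in\ZZ/n\ZZ}
\]
whose collinear triples are exactly the $\{p_i,p_j,q_r\}$ with $i\neq j$ and
$i+j+r=0$. Two non-bases share at most one atom, so the $2n$ points are distinct and
no four of them are collinear. The lines $L_{i,j}=\overline{p_ip_j}$, which we call
\emph{chords}, are pairwise distinct. The dual operator
$\Psi=\cD\circ\Lambda\circ\cD$ sends $(p_i)_i$ to the set of points lying on exactly
$k$ chords if $n=2k+1$, and on exactly $k-1$ or $k$ chords if $n=2k$. Since $n\geq7$,
these numbers are at least $3$.

Let $\cS_n\subset(\PP^2)^{2n}$ be the scheme of realizations, on which the
determinants of the non-bases vanish and those of the bases do not. The points
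$p_0,\dots,p_3$ form a projective frame, so $\cS_n\simeq\PGL_3\times\cR_n$.

\subsection{The group law with an arbitrary origin}\label{subsec:group}

Let $C$ be an integral (i.e.\ reduced and irreducible) plane cubic, let $C^{\#}$ be
its smooth locus, and let $O\in C^{\#}$. The map $x\mapsto\cO_C((x)-(O))$ is an
isomorphism $C^{\#}\simeq\Pic^0(C)$, which makes $C^{\#}$ a commutative group with
neutral element $O$. Define $u\in C^{\#}$ by
\[
\cO_C(1)\simeq\cO_C(2(O)+(u)).
\]
Thus $u$ is the third point of $C$ on the tangent at $O$, and $u=O$ when $O$ is a
flex. For distinct $x,y\in C^{\#}$, it follows that
\begin{equation}\label{eq:chord}
\text{the line }\overline{xy}\text{ cuts out on }C\text{ the divisor }(x)+(y)+(u-x-y).
\end{equation}

The isomorphism $C^{\#}\simeq\Pic^0_{C/S}$ also holds for a family of integral plane
cubics over a scheme $S$, with a section $O$ of its smooth locus
\cite[II.2.7]{DR}. So $C^{\#}$ is a smooth commutative group scheme over $S$, the point
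$u$ is a section, and \eqref{eq:chord} holds for sections $x,y$ which are distinct in
every fiber. Multiplication by $n$ on $C^{\#}$ is \'etale, since it acts on the Lie
algebra by the unit $n$. Its kernel is therefore \'etale over $S$.

\begin{defn}
A \emph{marked cubic} is a triple $(C,O,t)$, with $C$ and $O$ as above, where
$t\in C^{\#}$ has order $n$ and $2u\notin\la t\ra$. We associate to it the labeled
point arrangement
\[
\cP(C,O,t)=(it)_{i\in\ZZ/n\ZZ}\cup(u+rt)_{r\in\ZZ/n\ZZ}.
\]
\end{defn}

\section{Realization spaces and elliptic modular surfaces}

\subsection{A realization of $M_n$ comes from a unique marked cubic}\label{subsec:nine}

\begin{thm}\label{thm:nine}
Let $\cP$ be a realization of $M_n$. Exactly one cubic $C$ passes through the nine
points
\[
N=\{p_{-2},p_{-1},p_0,p_1,p_2,p_3,\ q_{-1},q_0,q_1\}.
\]
The triple $(C,p_0,p_1)$ is a marked cubic, and $\cP=\cP(C,p_0,p_1)$.
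\end{thm}

\begin{proof}
Cubic forms have ten coefficients, so some cubic $C$ contains $N$. For distinct points
$p_i,p_j,q_r$ of $N$, the integer $i+j+r$ lies between $-4$ and $6$, so it is divisible
by $n$ only if it is $0$. Hence $N$ contains exactly seven collinear triples:
\begin{equation}\label{eq:seven}
\begin{array}{lll}
\{p_{-2},p_1,q_1\}, & \{p_{-1},p_0,q_1\}, & \\
\{p_{-2},p_2,q_0\}, & \{p_{-1},p_1,q_0\}, & \\
\{p_{-2},p_3,q_{-1}\}, & \{p_{-1},p_2,q_{-1}\}, & \{p_0,p_1,q_{-1}\}.
\end{array}
\end{equation}

\smallskip
\emph{Step 1: the cubic $C$ is integral and $N\subset C^{\#}$.}
Suppose that $C=L+Q$, with $L$ a line and $Q$ a possibly degenerate conic. No point
belongs to more than three of the triples \eqref{eq:seven}, and each triple has a point
belonging to at most two of them (one of $q_1,q_0,p_3,p_2,p_0$). If $L$ contains at
most two points of $N$, it meets at most $3+3$ triples. Otherwise $L\cap N$ is one of
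the triples, and $L$ meets at most $1+2+2+1$ triples. In both cases some triple misses
$L$. That triple lies on $Q$, so $Q$ contains a line, and $C$ is a sum of three lines.
These lines must partition $N$ into three collinear triples, each with index sum $0$.
But the nine indices add up to $3$, a contradiction.

So $C$ is integral. Each point of $N$ lies on a line which meets $C$ in three distinct
points, and is therefore a smooth point of $C$ by B\'ezout's Theorem.

\smallskip
\emph{Step 2: the first six points.}
Put $O=p_0$ and $t=p_1$. By \eqref{eq:chord}, the three rows of \eqref{eq:seven} give
\[
p_{-2}+t=p_{-1},\qquad p_{-2}+p_2=p_{-1}+t,\qquad p_{-2}+p_3=p_{-1}+p_2=t.
\]
The first two relations yield $p_2=2t$. Then $p_{-1}=-t$, $p_{-2}=-2t$ and $p_3=3t$.

\smallskip
\emph{Step 3: the other points.}
Suppose that $p_i=it$ for the six integers $m-3\leq i\leq m+2$, as is the case for
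$m=1$. By \eqref{eq:chord},
\begin{align*}
q_{-2m}&=L_{m-1,m+1}\cap L_{m-2,m+2}=u-2mt,\\
q_{-2m-1}&=L_{m,m+1}\cap L_{m-1,m+2}=u-(2m+1)t.
\end{align*}
Since $n\geq7$, the indices $m-3,\dots,m+3$ are distinct modulo $n$. The chords
\[
L_{m-3,m+3}=\overline{p_{m-3}\,q_{-2m}}\quad\text{and}\quad
L_{m-2,m+3}=\overline{p_{m-2}\,q_{-2m-1}}
\]
thus meet only at $p_{m+3}$. Both contain $(m+3)t$ by \eqref{eq:chord}, so
$p_{m+3}=(m+3)t$. By induction, $p_i=it$ for all integers $i\geq-2$, and $q_r=u+rt$
for all integers $r\leq-2$. This covers all of $\cP$. It also shows that $t$ has order
$n$, because $p_i=p_0$ exactly when $n$ divides $i$.

\smallskip
\emph{Step 4: conclusion.}
Any $s\in\ZZ/n\ZZ$ is a sum $a+b+c$ of three distinct residues: take $0+1+(s-1)$, or
$0+(-1)+(s+1)$ if $s\in\{1,2\}$. As $q_a,q_b,q_c$ are not collinear, their sum $3u+st$
differs from $u$. Hence $2u\notin\la t\ra$. Finally, we have shown that every cubic
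through $N$ is integral and contains the $2n>9$ points of $\cP$. By B\'ezout's Theorem
there is only one such cubic.
\end{proof}

\subsection{Torsion progressions and their chords}\label{subsec:chords}

The converse of Theorem \ref{thm:nine} is a direct computation, which for smooth cubics
is essentially that of \cite[Section 3.3]{KR}.

\begin{lem}\label{lem:converse}
For every marked cubic $(C,O,t)$, the arrangement $\cP(C,O,t)$ realizes $M_n$.
\end{lem}

\begin{proof}
Neither $u$ nor $2u$ lies in $\la t\ra$; in particular the $2n$ points are distinct.
Take three of them, of which $h\in\{0,1,2,3\}$ lie in $u+\la t\ra$. They are collinear
if and only if their sum is $u$. This requires $(h-1)u\in\la t\ra$, that is $h=1$.
Moreover $it+jt+(u+rt)=u$ if and only if $i+j+r=0$ in $\ZZ/n\ZZ$.
\end{proof}

Now let $(E,p,t)\in\Xi_1(n)$, where $E$ is embedded with its neutral element at a flex,
and suppose that $6p\notin\la t\ra$. The tangent at $p$ meets $E$ again at $-2p$. The
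translation $x\mapsto x-p$ identifies the group with origin $p$ with the group $E$, and
it sends $p+t$ to $t$ and $-2p$ to $-3p$. Hence $(E,p,p+t)$ is a marked cubic, whose
points $t$ and $u$ correspond to $t$ and $-3p$, and
\begin{equation}\label{eq:translate}
\cP(E,p,p+t)=T_p\cup T_{-2p}.
\end{equation}

\begin{prop}\label{prop:operator}
There is a dense open subset $V\subset\Xi_1(n)$ on which $6p\notin\la t\ra$ and
$\Psi(T_p)=T_{-2p}$ as labeled arrangements.
\end{prop}

\begin{proof}
The points $p_i=p+it$ are distinct for every $(E,p,t)\in\Xi_1(n)$, so their chords are
always defined. Let $a,b,c,d,e,f$ be distinct residues with $a+b\neq e+f$. The
concurrence of $L_{a,b},L_{c,d},L_{e,f}$ is a closed condition on $\Xi_1(n)$, and it
fails when $3p=-(a+b+c)t$. Indeed, $L_{a,b}$ then cuts $E$ in $p_a,p_b,p_c$, so it
meets $L_{c,d}$ only at $p_c$; and $p_c\notin L_{e,f}$, since
\[
p_c+p_e+p_f=(e+f-a-b)t\neq O.
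\]
Let $V$ be the complement of these finitely many proper closed subsets and of the curve
$\{6p\in\la t\ra\}$.

On $V$, the arrangement $T_p\cup T_{-2p}$ realizes $M_n$, by \eqref{eq:translate} and
Lemma \ref{lem:converse}. Suppose that three chords pass through a point outside $T_p$.
Their pairs of indices are disjoint, so by the choice of $V$ they have the same sum
$-r$, and the point is $q_r=-2p+rt$. Thus $\Psi(T_p)\subset T_p\cup T_{-2p}$. A point
$p_i$ lies on $n-1>k$ chords, so it is not in $\Psi(T_p)$. The chords through $q_r$
are the $L_{i,j}$ with $i+j+r=0$; there are $k$ of them if $n=2k+1$, and $k-1$ or $k$
if $n=2k$. So $q_r$ belongs to $\Psi(T_p)$, with the label $r$.
\end{proof}

\subsection{The birational map between $\Xi_1(n)$ and $\cR_n$}\label{subsec:modular}

Consider the dense open subset
\[
U=\{(E,u,t)\in\Xi_1(n)\mid 2u\notin\la t\ra\}.
\]
For $(E,u,t)\in U$, the embedding of $E$ by the complete linear system $|2(O)+(u)|$
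turns $(E,O,t)$ into a marked cubic, well defined modulo $\PGL_3$. Let
$\beta(E,u,t)\in\cR_n$ be the class of $\cP(E,O,t)$. A basis of the linear system can
be chosen locally on $U$, so $\beta:U\to\cR_n$ is a morphism.

\begin{prop}\label{prop:beta}
The scheme $\cR_n$ is smooth, and $\beta$ is an isomorphism onto a dense open subset
of $\cR_n$.
\end{prop}

\begin{proof}
The pairs $(C,O)$ of an integral cubic and a smooth point form an open subset $B$ of a
$\PP^8$-bundle over $\PP^2$. The marked cubics form an open subscheme $Z$ of the
$n$-torsion of the universal group scheme $C^{\#}\to B$. By Subsection
\ref{subsec:group}, the map $Z\to B$ is \'etale, and in particular open. Therefore $Z$
is smooth, and the marked cubics with $C$ smooth are dense in $Z$.

By Theorem \ref{thm:nine} and Lemma \ref{lem:converse}, the morphism $Z\to\cS_n$,
$(C,O,t)\mapsto\cP(C,O,t)$, is bijective. Let us check that it is an isomorphism of
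schemes. The nine points $N$ impose independent conditions on cubics at every point of
$\cS_n$, so they lie on a unique family of cubics $C$ over $\cS_n$. By Step 1, its
fibers are integral and the nine sections lie in $C^{\#}$. Steps 2 and 3 use only
\eqref{eq:chord} and the uniqueness of the line through two distinct points and of the
point on two distinct lines. These facts hold for sections over any base, if
``distinct'' means distinct in every fiber. So $p_i=it$ and $q_r=u+rt$ as sections over
$\cS_n$, and the morphism $\cP\mapsto(C,p_0,p_1)$ is a right inverse of $Z\to\cS_n$. It
is also a left inverse, by the uniqueness of the family of cubics through $N$.

Since $\cS_n\simeq\PGL_3\times\cR_n$, it follows that $\cR_n$ is smooth and that the
open subset $\cR_n^{\circ}$ where $C$ is smooth is dense. A smooth plane cubic is
embedded by the complete linear system of its line sections, which is $|2(O)+(u)|$.
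Hence the morphism $\cR_n^{\circ}\to U$, $\cP\mapsto(C,u,t)$, is inverse to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
By Proposition \ref{prop:beta}, the space $\cR_n$ is a smooth irreducible surface and
$\beta$ is birational. For $\varphi=(E,p,t)\in V$, Proposition \ref{prop:operator}
shows that $\psi(\varphi)$ is dual to $T_p\cup T_{-2p}$. By \eqref{eq:translate} and
the translation preceding it, this realization is $\beta(E,-3p,t)$. Thus
\[
\psi=\beta\circ[-3].
\]
So $\psi$ is a dominant rational map of degree $9$. The map $[3]$ identifies
$\Xi_1(n)/K(3)$ with $\Xi_1(n)$, and $\psi$ induces on this quotient the birational map
$\beta\circ[-1]$.

As $\psi$ is dominant, a generic realization $\cC_0\cup\cC_1$ equals $\psi(\varphi)$
for some $\varphi\in V\cap[-2]^{-1}(V)$. Then $\cC_1=\cC([-2]\varphi)$ with
$[-2]\varphi\in V$. Hence $\Lambda(\cC_1)$ consists of the $n$ lines dual to $T_{4p}$,
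and
\[
\cC_1\cup\Lambda(\cC_1)=\psi([-2]\varphi)
\]
is a realization of $M_n$. This proves Theorem \ref{thm:1} and the relation
$\Lambda\circ\psi=\psi\circ[-2]$. Since $[-3]$ is surjective and commutes with $[-2]$,
we get $\Lambda=\beta\circ[-2]\circ\beta^{-1}$ on a dense open subset of $\cR_n$.
Therefore $\Lambda$ is a rational map of degree $4$.
\end{proof}

\end{document}
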